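\documentclass{elsarticle}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[T1]{fontenc}

\newtheorem{thm}{Theorem}
\newtheorem{proposition}[thm]{Proposition}
\newtheorem{lemma}[thm]{Lemma}
\newtheorem{cor}[thm]{Corollary}
\newtheorem{definition}[thm]{Definition}
\theoremstyle{remark}
\newtheorem{remark}[thm]{Remark}

\def\C{\mathbb C}
\def\N{\mathbb N}
\def\R{\mathbb R}
\def\EE{\mathbb E}
\def\PP{\mathbb P}
\def\e{{\rm e}}
\def\ii{{\rm i}}
\def\Id{{\rm Id}}
\def\HS{{\rm HS}}
\def\eps{\varepsilon}
\def\phi{\varphi}
\def\B{{\mathcal B}}
\def\E{{\mathcal E}}
\def\I{{\mathcal I}}
\def\T{{\mathcal T}}
\def\U{{\mathcal U}}
\def\W{{\mathcal W}}
\DeclareMathOperator{\supp}{supp}
\DeclareMathOperator{\rank}{rank}

\begin{document}

\begin{frontmatter}

\title{The number of Gaussian wave packets needed for semiclassical dynamics in high dimensions}
\author{Claude}
\date{Autonomous unpublished manuscript}

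\begin{abstract}
In a fixed dimension, one Gaussian wave packet follows the solution of the
semiclassical Schr\"odinger equation with Gaussian initial data as $\eps\to0$.
We determine how many Gaussians are needed for an interacting system whose
dimension $d$ is large. If centres and width matrices are free and the
coefficients are bounded, the minimal number is $\eps^{-\lambda}$, to leading
order in the exponent. Here $\lambda$ is of size $\eps d$ and is given by an
explicit integral along the classical trajectory. A sparse expansion in Hagedorn
wave packets attains this number, and unbounded coefficients can save at most a
square root. For the Wigner function the same holds with $2\lambda$ in place of
$\lambda$.
\end{abstract}

\end{frontmatter}

\section{Introduction}\label{sec:intro}

Gaussian wave packets are the basic building blocks for approximating the
semiclassical Schr\"odinger equation
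\begin{equation}\label{eq:schroedinger}
\ii\eps\,\partial_t\psi=-\tfrac{\eps^2}{2}\Delta\psi+V\psi,\qquad x\in\R^d .
\end{equation}
For fixed $d$, an initial Gaussian stays Gaussian up to an error of order
$\sqrt\eps$, and Hagedorn's wave packets supply corrections to every order; see
\cite{He75,H80,H98}.

Many algorithms of molecular quantum dynamics therefore return a sum
\begin{equation*}
\psi(t)\approx w_1g_1+\dots+w_rg_r
\end{equation*}
of Gaussians or Hagedorn wave packets. Examples are Galerkin methods in a moving
Hagedorn basis \cite{FGL09}, quadratures of the Herman--Kluk propagator
\cite{HK84}, variational multi-Gaussian methods \cite{R15} and time slicing
\cite{BL22}; see \cite{LL20} for a survey. Dietert, Keller and Troppmann
\cite{DKT} proved that the Wigner transform maps Hagedorn wave packets to
Hagedorn wave packets, and proposed to use this for the approximation and
propagation of Wigner functions.

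These methods are meant for dimensions in which grids cannot be used. Their
cost depends on how $r$ grows with $d$, which has been explored numerically, for
instance in \cite{SB26}. The aim of this paper is to find the smallest possible
$r$ as a function of both $d$ and $\eps$.

Lower bounds for sums of Gaussians have so far been studied mainly in quantum
information theory. There the minimal $r$ is called the Gaussian rank, and the
minimal value of $(\sum|w_j|)^2$ the Gaussian extent; see \cite{DK24,HTFY}.
Gaussians of fixed width are treated in \cite{CC26,RS26}. The closest earlier
result is due to Wei, Wu, Liu and Liu \cite{WWLL}, who show that the approximate
Gaussian rank of the tensor powers of any fixed pure non-Gaussian state grows at
least exponentially. The solution of \eqref{eq:schroedinger} is not a tensor
power once the coordinates interact. We know of no earlier lower bound for it,
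and of no determination of the growth rate as $\eps\to0$, even without
interaction.

Our main result, Theorem~\ref{thm:main}, gives this rate for smooth potentials
whose interactions are summable at every coordinate. We attach to the classical
trajectory an explicit number $\lambda$, which is of size $\eps d$ unless the
cubic part of the potential averages out. Fix any $L^2$-accuracy
$\delta\in(0,1)$. Let $N_\delta$ be the minimal number of Gaussians, with
arbitrary centres and complex width matrices, that achieves it, and let
$N^*_\delta$ be the same minimum under the stability constraint
$\sum|w_j|^2\le1$. If $\lambda$ is comparable to $\eps d$, then
\begin{equation*}
\log N^*_\delta\sim\lambda|\log\eps|
\qquad\text{and}\qquad
\big(\tfrac12-o(1)\big)\lambda|\log\eps|\le\log N_\delta\le\log N^*_\delta
\end{equation*}
as $\eps\to0$ and $\eps d\to\infty$. Thus no choice of trajectories, widths or
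coefficients avoids the curse of dimensionality. The upper bound is attained
within a single Hagedorn basis, which is therefore asymptotically optimal among
all stable Gaussian representations. In the critical window $d\approx1/\eps$,
the exponent of $N^*_\delta$ is a quantile of a Poisson distribution.

The factor $\frac12$ for unrestricted coefficients remains a gap. Also, the
results concern sums of wave packets. They do not restrict tensor formats, or
methods that only compute expectation values.

\subsection{Outline}
In Chapter~2 we fix the setting and state an approximate annihilation relation
for $\psi(t)$ that holds uniformly in $d$. It is proved in the appendix.

Chapter~3 is an analysis of Hagedorn coefficients. We show that $\psi(t)$ is
spread over about $\eps^{-\lambda}$ basis functions, each of which has about
$\lambda$ isolated triples of excitations. We then prove two $\ell^1$-estimates
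showing that Gaussians cannot spread over such basis functions.

In Chapter~4 we combine these facts into the main theorem and transfer it to
phase space. Chapter~5 evaluates $\lambda$ for a chain of coupled pendula.

\section{Hagedorn wave packets in high dimensions}\label{sec:setting}

\subsection{Lagrangian frames and Gaussian sums}

We write $\N=\{0,1,\dots\}$ and use standard multiindex notation. As in
\cite{DKT}, a matrix $Z=(Q;P)\in\C^{2d\times d}$ is a normalised Lagrangian frame
if $Q^TP=P^TQ$ and $Q^*P-P^*Q=2\ii\,\Id$. A frame and a centre
$(q,p)\in\R^{2d}$ determine the ground state
\[
\phi_0(x)=(\pi\eps)^{-\frac d4}\det(Q)^{-\frac12}
\exp\big(\tfrac{\ii}{2\eps}(x-q)^TPQ^{-1}(x-q)+\tfrac{\ii}{\eps}p^T(x-q)\big)
\]
and the raising operators
\begin{equation}\label{eq:ladder}
a^\dagger=\tfrac{\ii}{\sqrt{2\eps}}\big(P^*(\widehat q-q)-Q^*(\widehat p-p)\big).
\end{equation}
Their adjoints $a_1,\dots,a_d$ annihilate $\phi_0$, we have
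$[a_i,a_j^\dagger]=\delta_{ij}$, and
\begin{equation}\label{eq:ladder_inverse}
\widehat q-q=\sqrt{\eps/2}\,(Qa^\dagger+\overline Qa),\qquad
\widehat p-p=\sqrt{\eps/2}\,(Pa^\dagger+\overline Pa).
\end{equation}
The functions $\phi_\beta=(a^\dagger)^\beta\phi_0/\sqrt{\beta!}$, $\beta\in\N^d$,
form an orthonormal basis of $L^2(\R^d)$, see \cite{H98,LL20}. We call it a
\emph{Hagedorn basis}.

We identify $f=\sum f_\beta\phi_\beta$ with the entire function
\[
f(\zeta)=\sum_{\beta}f_\beta\frac{\zeta^\beta}{\sqrt{\beta!}},\qquad
\|f\|^2=\pi^{-d}\int_{\C^d}|f(\zeta)|^2\e^{-|\zeta|^2}\,d\zeta .
\]
Then $a_i^\dagger$ is multiplication by $\zeta_i$ and $a_i=\partial_i$. By a
\emph{Gaussian} we mean any square integrable exponential of a complex quadratic
polynomial on $\R^d$. The above identification is the Bargmann transform,
composed with a phase space shift and a metaplectic operator; see \cite{F89}.
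It therefore maps every Gaussian to a multiple of
\begin{equation}\label{eq:bargmann_gauss}
h_{A,b}(\zeta)=\exp\big(\tfrac12\zeta^TA\zeta+b^T\zeta\big),
\qquad A=A^T,\quad\|A\|<1,\quad b\in\C^d .
\end{equation}
The functions $h_{0,b}$ correspond to the phase space translates of $\phi_0$.

\begin{definition}
Let $\|\psi\|=1$ and $\delta\in(0,1)$. A \emph{$\delta$-approximant} of $\psi$ is
a sum $f=\sum_{j=1}^rw_jg_j$, with $w_j\in\C$ and normalised Gaussians $g_j$,
such that $\|f-\psi\|\le\delta$. We denote by $N_\delta(\psi)$ the least possible
$r$, and by $N^*_\delta(\psi)$ the least possible $r$ subject to
$\sum_j|w_j|^2\le1$.
\end{definition}

\subsection{Propagation and the cubic profile}

Let $\psi(t)$ solve \eqref{eq:schroedinger}, where $\psi(0)$ is the ground state
of a frame $(Q_0;P_0)$ with an arbitrary centre. We assume the following, with a
constant $M\ge1$.

\begin{itemize}
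\item[(A)] $V$ is real and smooth, its derivatives of order at least two are
bounded, and
\[
\max_{j_1}\sum_{j_2,\dots,j_n}\|\partial_{j_1}\cdots\partial_{j_n}V\|_\infty\le M,
\qquad n=2,3,4 .
\]
All rows and columns of $Q_0$ and $P_0$ have $\ell^1$-norm at most $M$.
\end{itemize}
This is the usual subquadratic condition, imposed per coordinate. It allows
on-site potentials and summable interactions of any range, with no lattice
structure and no smallness of the coupling.

Centre and frame evolve by
\[
\dot q=p,\qquad\dot p=-\nabla V(q),\qquad\dot Q=P,\qquad\dot P=-\nabla^2V(q)Q .
\]
The quantity that governs the complexity of $\psi(t)$ is
\begin{equation}\label{eq:lambda}
\lambda=\frac{\eps}{48}\sum_{i,j,k}|D_{ijk}|^2,\qquad
D_{ijk}=\int_0^t\sum_{l,m,n}\partial_l\partial_m\partial_nV(q)\,Q_{li}Q_{mj}Q_{nk}\,ds .
\end{equation}

For $\eps d\gg1$, the usual expansion of $\psi(t)$ in powers of $\sqrt\eps$ is no
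longer useful in $L^2$. We replace it by one relation for each coordinate.

\begin{definition}[Cubic profile]\label{def:profile}
Let $\Gamma(\zeta)=\sum_{|\alpha|=3}c_\alpha\zeta^\alpha/\sqrt{\alpha!}$ and
$K\ge1$. A normalised Schwartz function $\psi$ has the \emph{cubic profile}
$\Gamma$ with bound $K$ in a Hagedorn basis if, for all $i=1,\dots,d$,
\begin{enumerate}
\item $\sum_{\alpha:\,\alpha_i\ge1}|c_\alpha|\le K$,
\item $\|B\psi\|\le K$ for every product $B$ of at most four ladder operators,
\item $\|a_i\psi-\sqrt\eps\,(\partial_i\Gamma)(a^\dagger)\psi\|\le K\eps$.
\end{enumerate}
\end{definition}

\begin{proposition}\label{prop:dynamics}
Assume {\rm(A)}, and let $t\ge0$ and $0<\eps\le1$. Then $\psi(t)$ has a cubic
profile $\Gamma$ in a Hagedorn basis with frame $(Q(t);P(t))$. It satisfies
$\eps\|\Gamma\|^2=\lambda$, and the bound $K$ depends only on $M$ and $t$.
\end{proposition}

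The polynomial $\Gamma$ is the cubic part of Hagedorn's first correction. The
point of the proposition is that $K$ does not depend on $d$. Its proof is given
in \ref{app:dynamics}.

\section{Analysis of the Hagedorn coefficients}\label{sec:coefficients}

Throughout this chapter, $\psi$ is any function with a cubic profile $\Gamma$ and
bound $K$. We put
\[
\lambda=\eps\|\Gamma\|^2\le K^2\eps d,\qquad L=|\log\eps| .
\]
Constants $C$ depend only on $K$, and $\eps$ is sufficiently small in terms of
$K$. The dimension is arbitrary.

We regard $\beta\in\N^d$ as a random variable with distribution
$p(\beta)=|\psi_\beta|^2$, and say that mode $i$ carries $\beta_i$ quanta.
Definition~\ref{def:profile} gives $\|a_i\psi\|\le C\sqrt\eps$, that is,
\begin{equation}\label{eq:number}
\EE\beta_i\le C\eps,\qquad \EE|\beta|\le C\eps d .
\end{equation}

\subsection{Isolated triples}

We call the elements of
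\[
\E=\{\alpha\in\N^d:\ |\alpha|=3,\ |c_\alpha|\ge L^{-2}\}
\]
\emph{triples}. Two modes are \emph{adjacent} if they are equal or lie in the
support of a common triple. With
\[
\Delta=3KL^2,
\]
every mode lies in at most $\Delta$ triples and is adjacent to at most $\Delta$
modes. Let $\U(\alpha)$ be the set of modes adjacent to a mode of
$\supp\alpha$. By \eqref{eq:number},
\begin{equation}\label{eq:empty}
\PP\big(\beta\text{ does not vanish on }\U(\alpha)\big)\le C\Delta\eps .
\end{equation}

A triple $\alpha$ is \emph{isolated in} $\beta$ if $\beta=\alpha$ on
$\U(\alpha)$. We denote the set of these triples by $\I(\beta)$. Distinct
members of $\I(\beta)$ have no adjacent modes. Indeed, if $\supp\alpha'$ meets
$\U(\alpha)$, then it meets $\supp\alpha$. Hence $\supp\alpha'\subset\U(\alpha)$
and $\alpha'\le\alpha$, which forces $\alpha'=\alpha$. We can therefore write
\[
\beta=\sum_{\alpha\in\I(\beta)}\alpha+\sigma(\beta),\qquad k(\beta)=|\I(\beta)| ,
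\]
and we call $\sigma(\beta)\in\N^d$ the \emph{stray part} of $\beta$.

For a fixed triple $\alpha$, the map $\beta\mapsto\beta-\alpha$ is a bijection
from $\{\beta:\alpha\in\I(\beta)\}$ onto the multiindices that vanish on
$\U(\alpha)$. Since adjacency is symmetric, it satisfies
\begin{equation}\label{eq:removal}
\I(\beta-\alpha)=\I(\beta)\setminus\{\alpha\},\qquad
\sigma(\beta-\alpha)=\sigma(\beta).
\end{equation}

\begin{lemma}[Removal of a triple]\label{lem:removal}
It holds
\begin{equation}\label{eq:recursion}
\sum_\beta\sum_{\alpha\in\I(\beta)}
|\psi_\beta-\sqrt\eps\,c_\alpha\psi_{\beta-\alpha}|^2\le\frac{C\eps d}{L^2}
\qquad\text{and}\qquad
\EE|\sigma(\beta)|\le\frac{C\eps d}{L^2}.
\end{equation}
\end{lemma}

\begin{proof}
Let $\Gamma_\E$ be the part of $\Gamma$ with $\alpha\in\E$. The quadratic form
$\Xi=\partial_i(\Gamma-\Gamma_\E)$ satisfies
$\|\Xi\|^2=\sum_{\alpha\notin\E}\alpha_i|c_\alpha|^2\le3KL^{-2}$. In normal order,
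$\Xi(a^\dagger)^*\Xi(a^\dagger)-\|\Xi\|^2$ is a combination of products of at
most four ladder operators. Each product ends in some $a_j$, and the coefficients
have $\ell^1$-norm at most $C$. Hence
$\|\Xi(a^\dagger)\psi\|^2\le3KL^{-2}+C\sqrt\eps$, and
\begin{equation}\label{eq:residual}
u_i=a_i\psi-\sqrt\eps\,(\partial_i\Gamma_\E)(a^\dagger)\psi
\qquad\text{satisfies}\qquad\|u_i\|^2\le C\eps L^{-2}.
\end{equation}

Let $\alpha\in\I(\beta)$ and $\alpha_i\ge1$. Then $\alpha$ is the only triple
that contains mode $i$ and is bounded by $\beta$. Consequently,
\[
(u_i)_{\beta-e_i}=\sqrt{\alpha_i}\,\big(\psi_\beta-\sqrt\eps\,c_\alpha\psi_{\beta-\alpha}\big).
\]
Summing the squared moduli over $\beta$ and $i$ proves the first estimate.

For the second, let $\Pi_i$ project onto the span of the $\phi_{\beta-e_i}$ with
$\sigma(\beta)_i\ge1$. For such $\beta$ we have $\sigma(\beta)_i=\beta_i$, so
that $\EE|\sigma|=\sum_i\|\Pi_ia_i\psi\|^2$. Let $\alpha$ be a triple with
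$\alpha_i\ge1$, and put $B=(a^\dagger)^{\alpha-e_i}$. Let $\psi'$ be the part of
$\psi$ belonging to multiindices that do not vanish on $\U(\alpha)$. Adding
$\alpha$ to any other multiindex creates an isolated triple, and thus
$\Pi_iB\psi=\Pi_iB\psi'$. Since $B^*B$ is diagonal, \eqref{eq:empty} gives
\[
\|B\psi'\|^2=\langle B^*B\psi,\psi'\rangle\le C\sqrt{\Delta\eps}\le CL^{-2}.
\]
By the first condition of Definition~\ref{def:profile} we obtain
$\|\Pi_i(\partial_i\Gamma_\E)(a^\dagger)\psi\|\le C/L$. Together with
\eqref{eq:residual} this yields $\|\Pi_ia_i\psi\|^2\le C\eps L^{-2}$.
\end{proof}

\subsection{Poisson statistics and flatness}

The number $k=k(\beta)$ of isolated triples nearly satisfies Chen's
characterisation of the Poisson distribution \cite{C75}.

\begin{lemma}[Number of triples]\label{lem:poisson}
For every $F:\N\to[-1,1]$,
\begin{equation}\label{eq:chen}
\big|\EE[kF(k)]-\lambda\,\EE F(k+1)\big|\le C\eps d/L .
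\end{equation}
Moreover, $\EE|k-\lambda|\le C(\sqrt{\eps d}+\eps d/L)$.
\end{lemma}

\begin{proof}
Consider the two families $\psi_\beta$ and $\sqrt\eps\,c_\alpha\psi_{\beta-\alpha}$,
indexed by the pairs $(\beta,\alpha)$ with $\alpha\in\I(\beta)$. Their squared
$\ell^2$-norms are at most $\EE k$ and $\lambda$, and hence at most $C\eps d$.
By \eqref{eq:recursion} and the Cauchy--Schwarz inequality,
\[
\sum_\beta\sum_{\alpha\in\I(\beta)}
\big|p(\beta)-\eps|c_\alpha|^2p(\beta-\alpha)\big|\le C\eps d/L .
\]
In view of \eqref{eq:removal}, $\EE[kF(k)]$ therefore differs by at most
$C\eps d/L$ from
\[
\sum_{\alpha\in\E}\eps|c_\alpha|^2\,
\EE\big[F(k+1)\,1_{\{\beta=0\text{ on }\U(\alpha)\}}\big].
\]
Removing the indicator costs $C\Delta\eps\lambda$ by \eqref{eq:empty}. Adding the
terms with $\alpha\notin\E$ costs $K\eps dL^{-2}$. This proves \eqref{eq:chen}.

Now let $u=\sqrt{\eps d}$, and let $F(k)$ be $(k-\lambda)/u$, truncated to
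$[-1,1]$. Then $|k-\lambda|\le u+(k-\lambda)F(k)$, while \eqref{eq:chen} gives
$\EE[(k-\lambda)F(k)]\le\lambda/u+C\eps d/L$.
\end{proof}

The recursion \eqref{eq:recursion} suggests that $p(\beta)$ is of size
$\eps^{k(\beta)}$. We cannot simply iterate it $k$ times, since the errors would
accumulate. Han's entropy inequality \cite{Han78} avoids the iteration.

\begin{lemma}[Flatness]\label{lem:flat}
The weights
$\varpi(\beta)=\e^{-3\eps d}(\eps/\Delta)^{k(\beta)}\eps^{|\sigma(\beta)|}$ satisfy
\[
\sum_\beta\varpi(\beta)\le1\qquad\text{and}\qquad
\EE\log_+\frac{p(\beta)}{\varpi(\beta)}\le1+C\eps d\log L .
\]
\end{lemma}

\begin{proof}
A multiindex is determined by $\I(\beta)$ and $\sigma(\beta)$, and
$|\E|\le\Delta d$. Hence
$\sum\varpi\le\e^{-3\eps d}(1+\eps/\Delta)^{|\E|}(1-\eps)^{-d}\le1$. In
particular, the entropy $H(\beta)=-\EE\log p(\beta)$ is at most
$-\EE\log\varpi(\beta)$, which is finite.

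Let $X_\alpha$ be the indicator of the event $\alpha\in\I(\beta)$. We use the
chain rule, the fact that conditioning decreases entropy, and then
\eqref{eq:removal}. This gives
\[
H(\beta)\ge\sum_{\alpha\in\E}H\big(X_\alpha\,\big|\,\sigma,(X_{\alpha'})_{\alpha'\ne\alpha}\big)
\ge\sum_{\beta:\,p(\beta)>0}\ \sum_{\alpha\in\I(\beta)}
p(\beta)\log\Big(1+\frac{p(\beta-\alpha)}{p(\beta)}\Big).
\]
If $p(\beta)>4K^2\eps\,p(\beta-\alpha)$, then
$p(\beta)\le4|\psi_\beta-\sqrt\eps\,c_\alpha\psi_{\beta-\alpha}|^2$. By
\eqref{eq:recursion}, the pairs $(\beta,\alpha)$ of this kind have total weight
at most $C\eps dL^{-2}$. For all other pairs the logarithm is at least $L-C$.
Thus $H(\beta)\ge L\,\EE k-C\eps d$, and
\[
\EE\log\frac p\varpi=(L+\log\Delta)\,\EE k+L\,\EE|\sigma|+3\eps d-H(\beta)
\le C\eps d\log L .
\]
Finally, the negative part is bounded by $\EE\log_+(\varpi/p)\le\sum\varpi\le1$.
\end{proof}

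\subsection{The coefficients of one Gaussian}

For $k\in\N$ and $\sigma\in\N^d$ we consider the class
\[
\B(k,\sigma)=\{\beta:\ k(\beta)=k,\ \sigma(\beta)=\sigma\} .
\]
Its members have degree $m=3k+|\sigma|$. The next two lemmas use only the
combinatorial bound $\Delta$, and not the function $\psi$.

A Gaussian correlates quanta in pairs. To exploit this, we give the three quanta
of each triple different colours, and split the Gaussian into three factors,
each of which depends on only two colours.

\begin{lemma}\label{lem:one}
Every normalised Gaussian $g$ satisfies
$\sum_{\beta\in\B(k,\sigma)}|g_\beta|\le(11\Delta)^{2m}$.
\end{lemma}

\begin{proof}
Let $g=h/\|h\|$ with $h=h_{A,b}$, and put $\Lambda=\|A\|_\HS^2+|b|^2$. In one
variable and for $0\le s<1$ one computes
\[
\|h_{s,b}\|^2=(1-s^2)^{-1/2}
\exp\Big(\frac{({\rm Re}\,b)^2}{1-s}+\frac{({\rm Im}\,b)^2}{1+s}\Big).
\]
Takagi's factorisation of $A$ reduces the general case to this one. Hence, in
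every dimension,
\begin{equation}\label{eq:gauss_norm}
\log\|h\|^2\ge\Lambda/2,\qquad\text{and}\qquad
\log\|h\|^2\le2\Lambda\quad\text{if }\|A\|\le\tfrac12 .
\end{equation}

For $x_1,x_2,x_3\in\C^d$ we factorise
$G=h\big(\frac14(x_1+x_2+x_3)\big)=G_1G_2G_3$, where
\[
G_1=\exp\big(\tfrac1{16}x_2^TAx_3+\tfrac1{32}x_2^TAx_2+\tfrac14b^Tx_2\big)
\]
and $G_2,G_3$ arise by cyclic permutation. The factor $G_\nu$ does not depend on
$x_\nu$. By \eqref{eq:gauss_norm} we have $\log\|G_\nu\|^2\le\Lambda/8$, and
therefore
\begin{equation}\label{eq:three_norms}
\|G_1\|\,\|G_2\|\,\|G_3\|\le\|h\| .
\end{equation}

We say that the exponents of $x_\nu$ have colour $\nu$. Lift each triple
$e_i+e_j+e_l$, with $i\le j\le l$, to $(e_i,e_j,e_l)\in\N^{3d}$, and lift $\sigma$
to $(\sigma,0,0)$. Adding up gives a lift $\hat\beta$ of every
$\beta\in\B(k,\sigma)$. The normalised Taylor coefficients of $G$ satisfy
\[
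4^{-m}\sqrt{\frac{\beta!}{\hat\beta!}}\,h_\beta=G_{\hat\beta}
=\sum_{\mu_1+\mu_2+\mu_3=\hat\beta}
\sqrt{\frac{\hat\beta!}{\mu_1!\mu_2!\mu_3!}}\
(G_1)_{\mu_1}(G_2)_{\mu_2}(G_3)_{\mu_3}.
\]
The root on the left is at least one. The sum has at most $3^m$ terms, and each
root in it is at most $3^{m/2}$.

We say that $\mu\in\N^{3d}$ \emph{touches} a triple if it has a quantum, of any
colour, in one of the modes of the triple. In a nonzero term of the sum, $\mu_\nu$
has no quantum of colour $\nu$. Each triple of $\I(\beta)$ is therefore touched
by at least two of $\mu_1,\mu_2,\mu_3$. So there is a partition
$\I(\beta)=\I_1\cup\I_2\cup\I_3$ such that $\mu_\nu$ touches all triples outside
$\I_\nu$.

For disjoint sets $\I,\I'\subset\E$ whose members have pairwise disjoint
supports, let
\[
F_\nu(\I,\I')=\max\big\{|(G_\nu)_\mu|:\ |\mu|\le m,\
\mu\text{ touches all of }\I\cup\I'\big\}.
\]
In all other cases, and if no such $\mu$ exists, put $F_\nu(\I,\I')=0$. Since
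$(\I_1,\I_2,\I_3)$ determines $\beta$, we find
\[
\sum_{\beta\in\B(k,\sigma)}|h_\beta|
\le4^m3^{3m/2}\sum_{\I_1,\I_2,\I_3}F_3(\I_1,\I_2)F_1(\I_2,\I_3)F_2(\I_3,\I_1).
\]
The last sum is the trace of a product of three matrices. It is thus at most
$\prod_\nu\|F_\nu\|_\HS$.

A given $\mu$ occurs in the maximum for at most $(1+2\Delta)^m$ pairs
$(\I,\I')$. Indeed, such a pair is specified by assigning to each occupied mode
of $\mu$ either nothing, or a triple containing that mode together with one of
two labels. Hence $\|F_\nu\|_\HS\le(3\Delta)^{m/2}\|G_\nu\|$. By
\eqref{eq:three_norms} we conclude that
$\sum|h_\beta|\le(108\Delta^{3/2})^m\|h\|$.
\end{proof}

\subsection{The coefficients of a sum of Gaussians}

Lemma~\ref{lem:one} says little about sums in which large coefficients cancel.
For these we use the observation behind Kayal's method of shifted partial
derivatives \cite{K12}: differentiating a Gaussian and multiplying it by a
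variable both produce a linear prefactor. A related dimension count appears in
\cite{WWLL}. To obtain a power of $\eps$, we use many more multiplications than
derivatives.

\begin{lemma}\label{lem:sum}
Let $f$ be a linear combination of $r$ Gaussians, and let $\ell\ge1$ be an integer
with $m\le\ell\le d/(4\Delta)$. Then
\[
\Big(\sum_{\beta\in\B(k,\sigma)}|f_\beta|\Big)^2
\le r\,(2\Delta)^m\Big(\frac{2d}{\ell}\Big)^{k+|\sigma|}
\e^{11\Delta\ell^2/d}\,\|f\|^2 .
\]
\end{lemma}

\begin{proof}
Put $j=k+|\sigma|$. We identify a set $S$ of modes with its indicator in $\N^d$.
Define a matrix $F$ by
\[
F_{\mu,(\gamma,S)}=\big(\zeta^S\partial^\gamma f/\sqrt{\gamma!}\big)_\mu,
\qquad|\mu|=2k+\ell,\quad|\gamma|=j,\quad|S|=\ell .
\]
By \eqref{eq:bargmann_gauss}, each function $\zeta^S\partial^\gamma f$ is a sum of
the same $r$ Gaussians, multiplied by polynomials of degree at most $\ell+j$.
Since $j\le\ell$,
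\[
\rank F\le r\binom{d+\ell+j}{\ell+j}\le r\,\frac{(d+2\ell)^{\ell+j}}{\ell!\,\ell^j}.
\]
The only entries that can be nonzero are
\begin{equation}\label{eq:entries}
F_{\beta-\gamma+S,(\gamma,S)}
=f_\beta\binom\beta\gamma^{1/2}\prod_{i\in S}(1+\beta_i-\gamma_i)^{1/2},
\qquad|\beta|=m,\quad\gamma\le\beta .
\end{equation}
We have $\sum_\gamma\binom\beta\gamma\le2^m$ and
$\sum_i(1+\beta_i-\gamma_i)=d+2k\le d+\ell$. Therefore
\[
\|F\|_\HS^2\le2^m\,\frac{(d+\ell)^\ell}{\ell!}\,\|f\|^2 .
\]

We test $F$ against a sparse matrix $Y$. Choose a mode $i(\alpha)\in\supp\alpha$
for every triple. For $\beta\in\B(k,\sigma)$ put
\[
\gamma(\beta)=\sigma+\sum_{\alpha\in\I(\beta)}e_{i(\alpha)} .
\]
Call a set $S$ of $\ell$ modes \emph{admissible} for $\beta$ if no two of its
elements are adjacent and none is adjacent to a mode of $\supp\beta$. Choosing
the elements one at a time shows that the number $n_\beta$ of admissible sets is
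at least
\[
n_0=(d-2\Delta\ell)^\ell/\ell! .
\]
For every such pair $(\beta,S)$, we give $Y$ an entry of modulus $1/n_\beta$ and
with the phase of $f_\beta$, in row $\beta-\gamma(\beta)+S$ and column
$(\gamma(\beta),S)$. These positions are distinct, and all other entries vanish.
By \eqref{eq:entries},
\[
\sum_{\beta\in\B(k,\sigma)}|f_\beta|\le{\rm tr}(Y^*F)
\le\|Y\|\,(\rank F)^{1/2}\|F\|_\HS .
\]

A column determines $S$ and the $k$ modes $i(\alpha)$. It therefore contains at
most $\Delta^k$ nonzero entries of $Y$. A row index $\beta-\gamma(\beta)+S$ also
determines $S$, as the set of modes that carry one quantum and are adjacent to
no other occupied mode. The connected components of the remainder are the $k$
pairs $\alpha-e_{i(\alpha)}$, and each pair extends to at most $\Delta$ triples.
So every row contains at most $\Delta^k$ nonzero entries, too. Schur's test gives
$\|Y\|\le\Delta^k/n_0$. Altogether,
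\[
\Big(\sum|f_\beta|\Big)^2\le r\,2^m\Delta^{2k}\Big(\frac{d+2\ell}{\ell}\Big)^{j}
\Big(\frac{(d+2\ell)(d+\ell)}{(d-2\Delta\ell)^2}\Big)^{\ell}\|f\|^2 .
\]
Since $2\Delta\ell/d\le\frac12$, the last fraction is at most
$\e^{11\Delta\ell/d}$, and the claim follows.
\end{proof}

\section{The number of wave packets}\label{sec:main}

The results of Chapter~3 reduce the approximation problem to the distribution of
the single random variable $k$.

\begin{proposition}\label{prop:reduction}
Let $\psi$ have a cubic profile with bound $K$, and let $\delta,\theta\in(0,1)$.
There are $C,\eps_0>0$, depending only on $K,\delta,\theta$, such that the
following holds for all $\eps\le\eps_0$ and $n\in\N$, with $y=1+\eps d$.
\begin{enumerate}
\item If $\PP(k>n)\le\delta^2-\theta$, then
$N^*_\delta(\psi)\le\eps^{-n}L^{Cy}$. Moreover, $\psi$ is within distance $\delta$
of the span of at most $\eps^{-n}L^{Cy}$ basis functions $\phi_\beta$.
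\item If $\PP(k\ge n)\ge\delta^2+\theta$, then every $\delta$-approximant
$f=\sum_{j=1}^rw_jg_j$ of $\psi$ satisfies
\[
\Big(\sum_j|w_j|\Big)^2\ge\eps^{-n}L^{-Cy}\qquad\text{and}\qquad
r\ge\eps^{-n/2}L^{-Cy}.
\]
\end{enumerate}
\end{proposition}

\begin{proof}
By \eqref{eq:number}, Lemmas~\ref{lem:removal} and~\ref{lem:flat}, and Markov's
inequality, there is a set $\T\subset\N^d$ of probability at least $1-\theta/2$
on which
\begin{equation}\label{eq:typical}
|\beta|\le C\eps d,\qquad|\sigma(\beta)|\le C\eps d/L,\qquad
p(\beta)\le\eps^{k(\beta)}L^{Cy}.
\end{equation}
The second bound means that $\eps^{-|\sigma(\beta)|}\le\e^{C\eps d}$.

For the first assertion, let $\T'=\T\cap\{k\le n\}$. On $\T'$ we have
$\varpi\ge\eps^nL^{-Cy}$, so Lemma~\ref{lem:flat} gives
$|\T'|\le\eps^{-n}L^{Cy}$. The function
$\psi'=\sum_{\beta\in\T'}\psi_\beta\phi_\beta$ satisfies
\[
\|\psi-\psi'\|\le\sqrt{\delta^2-\theta/2}=:\delta-\eta .
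\]
This proves the statement on basis functions.

To pass to Gaussians, let $b_i=\sqrt{\beta_i}\,\e^{\ii\vartheta_i}$. Cauchy's
formula reads
\begin{equation}\label{eq:torus}
\phi_\beta=\int_{[0,2\pi]^d}\frac{\sqrt{\beta!}}{b^\beta}\,h_{0,b}\,
\frac{d\vartheta}{(2\pi)^d},
\end{equation}
and the integrand has norm at most $\e^{|\beta|/2}$. Hence $\psi'$ is the
expectation of $wg$, where $g$ is a random normalised Gaussian and $w$ is a
constant with $0\le w\le|\T'|^{1/2}\e^{C\eps d}$. We apply Maurey's sampling
argument \cite{P81}. The mean of $r=\lceil w^2/\eta^2\rceil$ independent copies
of $wg$ has mean square distance at most $\eta^2$ from $\psi'$. Some realisation
is therefore a $\delta$-approximant of $\psi$, and its coefficients satisfy
$\sum|w_j|^2=w^2/r\le1$.

The second assertion is trivial for $n=0$, because
$\sum|w_j|\ge\|f\|\ge1-\delta$. Let $n\ge1$. Then $\theta\le\EE k$, and thus
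$\eps d\ge1/C$. Let $\psi''$ be the part of $\psi$ on
$\T''=\T\cap\{k\ge n\}$. Since $\|\psi''\|^2\ge\delta^2+\theta/2$,
\[
\sum_{\beta\in\T''}|\psi_\beta||f_\beta|\ge|\langle\psi'',f\rangle|
\ge\|\psi''\|(\|\psi''\|-\delta)\ge1/C .
\]
There are at most $\eps^{-s}(1-\eps)^{-d}$ multiindices $\sigma$ with
$|\sigma|\le s$. So $\T''$ meets at most $\e^{Cy}$ classes $\B(k,\sigma)$. By
\eqref{eq:typical}, one of these classes satisfies
\begin{equation}\label{eq:large_l1}
\sum_{\beta\in\B(k,\sigma)}|f_\beta|\ge\eps^{-k/2}L^{-Cy},
\end{equation}
and it has $k\ge n$, $m\le C\eps d$ and $\eps^{-|\sigma|}\le\e^{C\eps d}$.

By Lemma~\ref{lem:one}, the left-hand side of \eqref{eq:large_l1} is at most
$L^{Cy}\sum|w_j|$. This gives the bound on the coefficients.

For the bound on $r$ we choose $\ell=\lceil d\sqrt{\eps/\Delta}\rceil$. Note that
$d\sqrt{\eps/\Delta}=\eps d/\sqrt{\eps\Delta}$ and that $\eps\Delta\to0$ as
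$\eps\to0$. For small $\eps_0$ we therefore have
\[
m\le\ell\le2d\sqrt{\eps/\Delta}\le d/(4\Delta).
\]
As $\|f\|\le2$, Lemma~\ref{lem:sum} bounds the square of the left-hand side of
\eqref{eq:large_l1} by
\[
4r\,(2\Delta)^m(4\Delta/\eps)^{(k+|\sigma|)/2}\e^{44\eps d}
\le r\,\eps^{-k/2}L^{Cy}.
\]
Hence $r\ge\eps^{-k/2}L^{-Cy}\ge\eps^{-n/2}L^{-Cy}$.
\end{proof}

We can now prove the main result.

\begin{thm}\label{thm:main}
Assume {\rm(A)}, let $t\ge0$ and $\delta\in(0,1)$, and define $\lambda$ by
\eqref{eq:lambda}. There are $C,\eps_0>0$, depending only on $M,t,\delta$, such
that the following holds for all $d\ge1$ and $\eps\le\eps_0$, with
\[
R=C\big((1+\eps d)\log|\log\eps|+\sqrt{\eps d}\,|\log\eps|\big).
\]
\begin{enumerate}
\item Every $\delta$-approximant $\sum_{j=1}^rw_jg_j$ of $\psi(t)$ satisfies
\[
r\sum_j|w_j|^2\ge\Big(\sum_j|w_j|\Big)^2\ge\eps^{-\lambda}\e^{-R}
\qquad\text{and}\qquad r\ge\eps^{-\lambda/2}\e^{-R}.
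\]
\item It holds $N^*_\delta(\psi(t))\le\eps^{-\lambda}\e^R$. The accuracy $\delta$
is also attained by at most $\eps^{-\lambda}\e^R$ functions of one Hagedorn basis.
\item If $\eps d\le1/C$, then $N^*_\delta(\psi(t))=1$.
\end{enumerate}
In particular, let $\eps\to0$ and $\eps d\to\infty$ with $M,t,\delta$ fixed and
$\lambda/(\eps d)$ bounded away from zero. Then
\[
\frac{\log N^*_\delta(\psi(t))}{\lambda|\log\eps|}\to1,\qquad
\frac12-o(1)\le\frac{\log N_\delta(\psi(t))}{\lambda|\log\eps|}\le1+o(1).
\]
\end{thm}

\begin{proof}
By Proposition~\ref{prop:dynamics}, $\psi(t)$ has a cubic profile with
$\eps\|\Gamma\|^2=\lambda$. This is the only property of $\psi(t)$ that we use.
Put $\theta=\frac12\min(\delta^2,1-\delta^2)$. Lemma~\ref{lem:poisson} and
Markov's inequality give
\[
\PP(|k-\lambda|>u)\le\theta\qquad\text{for}\quad u=C(\sqrt{\eps d}+\eps d/L).
\]
So the first part of Proposition~\ref{prop:reduction} applies with
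$n=\lfloor\lambda+u\rfloor$, and the second part with
$n=\max(0,\lceil\lambda-u\rceil)$. Since $uL+Cy\log L\le R$ for a suitable
constant in $R$, the first two assertions follow. The third holds because
$\|\psi-\psi_0\phi_0\|^2=\PP(\beta\ne0)\le C\eps d$. Finally,
$R=o(\eps d|\log\eps|)$ in the stated limit.
\end{proof}

When $d$ is comparable to $1/\eps$, the number of wave packets is a power of
$1/\eps$ whose exponent increases in integer steps.

\begin{thm}[Critical window]\label{thm:window}
Fix $M,t,\delta$, and consider a sequence of systems satisfying {\rm(A)} with
$\eps\to0$, $\eps d$ bounded and $\lambda\to\lambda_0$. Let $X$ be a Poisson
variable with mean $\lambda_0$, and suppose that $n\in\N$ satisfies
$\PP(X>n)<\delta^2<\PP(X\ge n)$. Then
\[
\eps^{-n/2+o(1)}\le N_\delta(\psi(t))\le N^*_\delta(\psi(t))=\eps^{-n+o(1)} .
\]
\end{thm}

\begin{proof}
Taking indicator functions in \eqref{eq:chen} gives
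$j\,\PP(k=j)-\lambda_0\PP(k=j-1)\to0$ for every $j\ge1$. The distributions of $k$
are tight by \eqref{eq:number}. Hence $k$ converges to $X$ in distribution, and
both parts of Proposition~\ref{prop:reduction} eventually apply with a fixed
$\theta>0$. It remains to note that $L^{Cy}=\eps^{-o(1)}$.
\end{proof}

We turn to phase space. The Wigner function
\[
\W^\eps(f,g)(x,\xi)=(2\pi\eps)^{-d}\int_{\R^d}
\overline{f}(x+\tfrac v2)\,g(x-\tfrac v2)\,\e^{\ii\xi^Tv/\eps}\,dv
\]
can be approximated by arbitrary complex Gaussians on $\R^{2d}$. Their sum need
not be the Wigner function of any state. This freedom does not reduce the
exponent for stable sums.

\begin{cor}\label{cor:wigner}
Theorems~\ref{thm:main} and~\ref{thm:window} remain true if $\psi(t)$ is replaced
by the unit vector $(2\pi\eps)^{d/2}\W^\eps(\psi(t),\psi(t))$ of $L^2(\R^{2d})$,
and $\lambda$ by $2\lambda$.
\end{cor}

\begin{proof}
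The functions $\overline{\phi_\beta}\otimes\phi_\gamma$ form a Hagedorn basis in
dimension $2d$. In this basis, $\overline{\psi(t)}\otimes\psi(t)$ has the cubic
profile $\overline\Gamma(\zeta)+\Gamma(\zeta')$ with bound $K^2$, where
$\overline\Gamma$ has the conjugate coefficients. The squared norm of this
profile is $2\|\Gamma\|^2$. Hence both theorems hold for
$\overline{\psi(t)}\otimes\psi(t)$ with $2\lambda$.

The map $\overline f\otimes g\mapsto(2\pi\eps)^{d/2}\W^\eps(f,g)$ is a linear
change of variables followed by a partial Fourier transform. It is unitary and
maps the set of Gaussians onto itself. By \cite{DKT}, it maps the above basis to
a Hagedorn basis on phase space.
\end{proof}

\begin{remark}
By the first part of Theorem~\ref{thm:main}, the constraint $\sum|w_j|^2\le1$ can
be relaxed to $\log\sum|w_j|^2\le o(\eps d|\log\eps|)$ without changing the
asymptotics of $N^*_\delta$.

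One may also admit excited wave packets $\phi_\beta$ with $|\beta|\le m$ as
terms, each with its own frame and centre. By \eqref{eq:torus}, such a packet is
an average of Gaussians of norm at most $\e^{m/2}$. By finite differences in $b$,
it is also a limit of sums of $\prod(\beta_i+1)\le2^m$ Gaussians. Applying the
theorem with accuracy $(1+\delta)/2$ shows that both lower bounds persist up to a
factor $\e^{-m}$.
\end{remark}

\section{Example}\label{sec:example}

\subsection{A ring of coupled pendula}

Consider the Frenkel--Kontorova potential
\[
V(x)=\sum_{j=1}^d\Big(\tfrac12(x_{j+1}-x_j)^2-\cos x_j\Big),\qquad x_{d+1}=x_1 .
\]
We take $Q_0=\Id$ and $P_0=\ii\,\Id$, and release all pendula from rest at the
same angle $q_*\notin\pi\mathbb Z$. Assumption (A) holds with $M=5$ in every
dimension.

All components of the trajectory equal the solution $\omega$ of
$\ddot\omega=-\sin\omega$ with $\omega(0)=q_*$ and $\dot\omega(0)=0$. The matrix
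$Q(t)$ is circulant. Its eigenvalues $u_\vartheta(t)$,
$\vartheta\in\frac{2\pi}d\mathbb Z$, solve
\[
\ddot u_\vartheta=-(2-2\cos\vartheta+\cos\omega)\,u_\vartheta,\qquad
u_\vartheta(0)=1,\quad\dot u_\vartheta(0)=\ii .
\]

\subsection{The growth rate}

In the discrete Fourier basis, the tensor $D$ from \eqref{eq:lambda} is supported
on the frequencies with $\vartheta+\vartheta'+\vartheta''\in2\pi\mathbb Z$. Its
entries there are
\[
-d^{-1/2}\int_0^t\sin(\omega)\,u_\vartheta u_{\vartheta'}u_{\vartheta''}\,ds .
\]
Hence $\lambda/(\eps d)$ is a Riemann sum, and as $d\to\infty$ it converges to
\[
\kappa(t)=\frac1{48}\int_{[0,2\pi]^2}
\Big|\int_0^t\sin(\omega)\,u_\vartheta u_{\vartheta'}u_{\vartheta+\vartheta'}\,ds\Big|^2
\frac{d\vartheta\,d\vartheta'}{(2\pi)^2}.
\]
The function $\kappa$ is real analytic, and
$\kappa(t)=\frac{t^2}{48}\sin^2q_*+O(t^3)$. It is therefore positive outside a
discrete set of times. Whenever $\kappa(t)>0$, Theorem~\ref{thm:main} gives
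\[
\log N^*_\delta(\psi(t))\sim\kappa(t)\,d\,\eps|\log\eps|
\qquad(\eps\to0,\ \eps d\to\infty)
\]
for every $\delta\in(0,1)$. For each sufficiently small fixed $\eps$, it also
shows that $N_\delta(\psi(t))$ grows exponentially in $d$.

\appendix
\section{Proof of Proposition \ref{prop:dynamics}}\label{app:dynamics}

\begin{proof}
Constants depend only on $M$ and $t$, and all estimates are uniform on $[0,t]$.
We call a linear combination \emph{summable} if its coefficients have
$\ell^1$-norm at most $C$.

\emph{Rescaling.} With the classical action $S$, write
\[
\psi(t,x)=\eps^{-d/4}\e^{\ii(S+p^T(x-q))/\eps}\,\chi\big(t,(x-q)/\sqrt\eps\big).
\]
We denote the new variable by $y$ and put $\eta=-\ii\nabla_y$. Then
$\ii\partial_t\chi=H\chi$ with $H=\frac12|\eta|^2+V^\eps(y)$ and
\[
V^\eps(y)=\eps^{-1}\big(V(q+\sqrt\eps y)-V(q)-\sqrt\eps\,\nabla V(q)^Ty\big).
\]
We split $H=H_2+U$ and $U=\sqrt\eps\,U_3+U_4$, where
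\[
H_2=\tfrac12|\eta|^2+\tfrac12y^T\nabla^2V(q)y,\qquad
U_3=\tfrac16\nabla^3V(q)[y,y,y].
\]
With the abbreviation
$M_{j_1\dots j_n}=\|\partial_{j_1}\cdots\partial_{j_n}V\|_\infty$, Taylor's
formula gives
\begin{equation}\label{eq:taylor}
\begin{aligned}
|\partial_jV^\eps|&\le\sum_kM_{jk}|y_k|,&
|\partial_jU|&\le\sqrt\eps\sum_{k,l}M_{jkl}|y_ky_l|,\\
|\partial_j\partial_kU|&\le\sqrt\eps\sum_lM_{jkl}|y_l|,&
|\partial_jU_4|&\le\eps\sum_{k,l,m}M_{jklm}|y_ky_ly_m| .
\end{aligned}
\end{equation}
The evolution generated by a subquadratic potential preserves the Schwartz space
\cite{Fu79}. For a differential operator $B(t)$ with polynomial coefficients we
have $(\ii\partial_t-H)B\chi=(\ii\dot B+[B,H])\chi$, and hence
\begin{equation}\label{eq:duhamel}
\|B(t)\chi(t)\|\le\|B(0)\chi(0)\|+\int_0^t\|(\ii\dot B+[B,H])\chi\|\,ds .
\end{equation}

The Hessian of $V$ has norm at most $M$ on both $\ell^1$ and $\ell^\infty$. By
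Gronwall's lemma, the rows and columns of $Q$ and $P$ have $\ell^1$-norm at most
$C$. The rescaled form of \eqref{eq:ladder} and \eqref{eq:ladder_inverse} is
\[
a^\dagger=\tfrac{\ii}{\sqrt2}(P^*y-Q^*\eta),\qquad
y=\tfrac1{\sqrt2}(Qa^\dagger+\overline Qa),\qquad
\eta=\tfrac1{\sqrt2}(Pa^\dagger+\overline Pa).
\]
So the ladder operators are summable combinations of the $y_j$ and $\eta_j$, and
conversely. The equations for $Q$ and $P$ show that every ladder operator $B$
satisfies
\begin{equation}\label{eq:constant}
\ii\dot B+[B,H_2]=0 .
\end{equation}
The same then holds for products of ladder operators.

\emph{Moments.} Let $\mu(t)$ be the maximum of $\|B\chi(t)\|$ over all products
$B$ of at most four of the operators $y_j,\eta_j$. Since $\chi(0)$ is a ground
state, summability gives $\mu(0)\le C$.

We have $[y_j,H]=\ii\eta_j$ and $[\eta_j,H]=-\ii\partial_jV^\eps$. Thus $[B,H]$
is a sum of at most four products, in each of which one factor has been
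replaced. We move the factor $\partial_jV^\eps$, where it occurs, to the left.
The commutators that arise contain derivatives of $V^\eps$ of orders two to four,
which are bounded by $M$. Together with the first bound in \eqref{eq:taylor},
this gives $\|[B,H]\chi\|\le C\mu$. By \eqref{eq:duhamel} and Gronwall's lemma,
$\mu(t)\le C$. By summability, the same bound holds for products of at most four
ladder operators.

\emph{Commutators.} For ladder operators $B_1$ and $B_2$ we have
\[
[B_1B_2,U]=[B_1,U]B_2+[B_2,U]B_1+[B_1,[B_2,U]].
\]
The single commutators are summable combinations of first derivatives of $U$,
and the double commutator is a summable combination of second derivatives. Hence
\eqref{eq:taylor} and the moment bound yield
\begin{equation}\label{eq:commutators}
\|[B_1B_2,U]\chi\|\le C\sqrt\eps,\qquad\|[a_i,U_4]\chi\|\le C\eps .
\end{equation}
Since $a_j\chi=0$ at time zero, \eqref{eq:duhamel} and \eqref{eq:constant} imply
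\begin{equation}\label{eq:ends_in_a}
\|B_1a_j\chi\|\le C\sqrt\eps .
\end{equation}

\emph{Corrected lowering operators.} We write
\[
[a_i,U_3]=\frac1{2\sqrt2}\sum_{l,m,n}Q_{li}\,
\partial_l\partial_m\partial_nV(q)\,y_my_n=F_i(t;a^\dagger,a),
\]
where $F_i(t;\cdot)$ is a summable combination of normally ordered monomials of
degrees two and zero. Integrating its coefficients, we define
\[
G_i(t)=-\ii\int_0^tF_i\big(s;a^\dagger(t),a(t)\big)\,ds,\qquad
B=a_i-\sqrt\eps\,G_i .
\]
By \eqref{eq:constant},
\[
\ii\dot B+[B,H]=[a_i,U_4]-\sqrt\eps\,[G_i,U].
\]
As $B(0)\chi(0)=0$, the estimates \eqref{eq:duhamel} and \eqref{eq:commutators}
give $\|B\chi\|\le C\eps$.

The part of $G_i$ with two raising operators equals
$(\partial_i\Gamma)(a^\dagger)$, where
\[
\Gamma(\zeta)=-\frac{\ii}{12\sqrt2}\sum_{j,k,l}D_{jkl}\,\zeta_j\zeta_k\zeta_l .
\]
Its constant term $v_i$ satisfies $|v_i|\le C$. All other terms end in a lowering
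operator, so \eqref{eq:ends_in_a} applies to them. It follows that
\[
\big\|(a_i-\sqrt\eps\,v_i)\chi-\sqrt\eps\,(\partial_i\Gamma)(a^\dagger)\chi\big\|
\le C\eps .
\]

\emph{Conclusion.} Assumption (A) and the bounds on $Q$ give
$\sum_{k,l}|D_{jkl}|\le C$ for every $j$. This is the first condition of
Definition~\ref{def:profile}.

The operators $\tilde a_i=a_i-\sqrt\eps\,v_i$ are the lowering operators of a
Hagedorn basis with the same frame and a shifted centre. They inherit the moment
bounds. Moreover, replacing $a^\dagger$ by $\tilde a^\dagger$ in
$\sqrt\eps\,(\partial_i\Gamma)(a^\dagger)\chi$ costs at most $C\eps$. So the
second and third conditions hold in this basis.

Finally, $D$ is symmetric, and therefore
$\|\Gamma\|^2=\frac{3!}{288}\sum|D_{jkl}|^2=\lambda/\eps$.
\end{proof}

\end{document}
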